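\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title[Uniform position of orbits]{Uniform position of orbits and the dynamical Mordell--Lang problem for \'etale maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
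\keywords{Mordell--Lang conjecture, dynamics, Hilbert functions, zero estimates}

\begin{document}

\begin{abstract}
Bell, Ghioca and Tucker showed that, apart from finitely many points, an orbit of an \'etale endomorphism splits into finitely many suborbits, in each of which every infinite subset is Zariski dense. We show that the \emph{finite} subsets of these suborbits behave like general points of their closures, up to a constant factor. They impose the expected number of conditions on forms of each degree, unless their cardinality is comparable to the Hilbert function of the suborbit. The constants are effective. They depend only on the ambient dimension, the degrees of the defining equations and a place of good reduction. In particular, for every integral orbit and every degree, we determine the largest number of exceptional points in the dynamical Mordell--Lang theorem, up to a factor independent of the orbit.
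\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an endomorphism of a quasiprojective variety $X\subset\bP^g$ over $\C$, and write $\cO_\Phi(\alpha)$ for the forward orbit of $\alpha\in X(\C)$. The following conjecture of Ghioca and Tucker \cite{GT} goes back to a question of Denis \cite{Den}.

\begin{conjecture}\label{dml}
For each subvariety $V\subset X$, the set $\{n\in\N:\Phi^n(\alpha)\in V\}$ is the union of a finite set and finitely many infinite arithmetic progressions.
\end{conjecture}

Bell \cite{Bell} proved this for automorphisms of affine varieties, and Bell, Ghioca and Tucker \cite{BGT} proved it for all \'etale maps. See \cite{Xie} for a survey of other cases.

The \'etale theorem has since been refined in several ways. The common difference of the progressions can be bounded independently of $V$ (see \cite{BGT2,LL}). For the finite set, Bell, Ghioca and Satriano \cite{BGS} obtained a bound that is uniform as $V$ runs through the fibers of a morphism. Their orbit is fixed, and no dependence on the degree of $V$ is given. Ostafe and Sha \cite{OS} gave explicit bounds for special polynomial maps, and Mukhamedov \cite{Muk} showed how to certify a bound for a given orbit and equation.

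We determine how every finite subset of the orbit sits in $\bP^g$, up to a constant factor. For $T\subset\bP^g$, let $h_T(D)$ be the number of conditions that $T$ imposes on forms of degree $D$. If $T\subset\cO$, then $h_T(D)\le\min\{\#T,h_\cO(D)\}$. Equality would hold if $T$ consisted of general points of an irreducible variety $\cO$.

\begin{theorem}\label{main}
Let $\Phi$ be an unramified (for example, \'etale) endomorphism of a quasiprojective variety $X\subset\bP^g$ over $\C$. Let $\cX\subset\bP^g_R$ be a model of $X$ over a finitely generated ring $R\subset\C$. There are positive integers $N$ and $C$ with the following property. Let $\alpha\in\cX(R)$, let $\ell\ge N$, and put $\cO=\cO_{\Phi^N}(\Phi^\ell(\alpha))$. Then for every finite set $T\subset\cO$ and every $D\ge1$,
\begin{enumerate}
\item[(i)] $h_T(D)=h_\cO(D)$ if $\#T\ge C\,h_\cO(D)$;
\item[(ii)] $h_T(D)=\#T$ if $\#T\le h_\cO(D)/C$.
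\end{enumerate}
\end{theorem}

Every complex point lies in $\cX(R)$ for a suitable $R$, so (i) contains the theorem of \cite{BGT}. The orbits need not be dense, and their closures may have unbounded degree as $\alpha$ varies. Call an element of the set in Conjecture~\ref{dml} \emph{exceptional} if it lies in no infinite arithmetic progression contained in that set.

\begin{cor}\label{count}
In Theorem~\ref{main}, suppose that $\alpha$ is not preperiodic, and put $h=h_{\cO_\Phi(\alpha)}(D)$. As $V$ ranges over the subvarieties cut out in $X$ by forms of degree $D$, the largest number of exceptional elements lies between $h/N-2$ and $2NCh$.
\end{cor}

The constants are also uniform in $X$ and $\Phi$. Let $L$ be a finite extension of $\Q_p$, with ring of integers $\mathfrak o_L$ and residue field $k_L$. Let $\Phi$ be an endomorphism of a locally closed subscheme $\cX\subset\bP^g_{\mathfrak o_L}$. We say that $(\cX,\Phi)$ has \emph{complexity at most $\delta$} if the following holds near each point of $\cX(k_L)$, in standard affine charts. The ideal of $\cX$ is generated by polynomials over $\mathfrak o_L$ of degree at most $\delta$, and $\Phi$ is given by quotients $F_i/F_0$ of such polynomials, with $F_0$ invertible at the point.

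\begin{theorem}\label{effective}
There are effectively computable $N$ and $C$, depending only on $g$, $\delta$, $p$ and $[L:\Q_p]$, with the following property. Let $(\cX,\Phi)$ have complexity at most $\delta$, and let $\alpha\in\cX(\mathfrak o_L)$. Suppose that $\Phi$ is unramified at the points of the cycle into which the reduction of $\alpha$ falls. Then (i) and (ii) hold for all $\ell\ge N$.
\end{theorem}

We do not prove Conjecture~\ref{dml} for ramified maps in general, and we do not remove the dependence on $p$.

As in \cite{BGT}, we interpolate the orbit by $p$-adic analytic arcs. The main task is to count the zeros of a polynomial on such an arc. For trajectories of polynomial vector fields there are multiplicity estimates of Nesterenko \cite{Nes}, and zero estimates over number fields of Binyamini \cite{Bin} and Binyamini--Salant \cite{BS}. They do not apply here, because the vector field tangent to our arcs is in general transcendental. We do borrow Nesterenko's idea of extracting an invariant variety from the equations of low degree (Lemma~\ref{invariant}).

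In outline, a polynomial $P$ with $\mu$ zeros on an arc grows at least like $r^\mu$ with the radius $r$. At each radius we move the starting point so as to maximize $|P|$, keeping fixed the norms of all polynomials of somewhat smaller degree. At the maximum, boundedly many translates of these functions by $\Phi$ detect all directions. This forces $\log|P|$ to be close to a slope of high multiplicity in a Newton polygon of one fixed resultant. That polygon moves slowly with $r$, and so $\mu$ cannot be large.

Section~\ref{prelim} collects the preliminary lemmas and shows that (i) implies (ii). In Section~\ref{construction} we construct the absolute value attached to the maximum of $|P|$. We prove the results stated above in Section~\ref{proof}, and give applications in Section~\ref{applications}.

\begin{notation}
We write $\N=\{0,1,\dots\}$. The space of polynomials of degree at most $D$ in $x_1,\dots,x_g$ is $A_D$. For $Z\subset\bA^g$, the number $h_Z(D)$ is the dimension of the restriction of $A_D$ to $Z$.

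We fix an algebraically closed, spherically complete extension $\K$ of $\Q_p$ with value group $\mathbb R_{>0}$, valuation ring $\mathfrak o$ and residue field $k$. In a finite-dimensional normed $\K$-space, any vector of norm one belongs to an orthonormal basis. We write $\|\cdot\|$ for maximum norms and Gauss norms, $\K\langle x\rangle$ for the Tate algebra, and $\D=\mathfrak o^g$. Divided derivatives are written $\partial^{[j]}=\partial^j/j!$. Unless we say otherwise, constants implied by $\ll$ are effective and depend only on $g$, $\delta$ and $p$.
\end{notation}

\section{Preliminary results from algebraic geometry and valuation theory}\label{prelim}

\subsection{Hilbert functions}
Here the ground field is algebraically closed of characteristic zero. Part (d) of the next lemma is a form of a result of Chardin and Philippon \cite{CP}.

\begin{lem}\label{hilbert}
Let $Z\subset\bA^g$ and $D,q\ge1$.
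\begin{enumerate}
\item[(a)] We have $h_Z(qD)\le q^gh_Z(D)$.
\item[(b)] If $Z$ is an irreducible variety of dimension $d$, then $\binom{D+d}{d}\le h_Z(D)\le\deg Z\binom{D+d}{d}$. If $d\ge1$, then also $h_Z(qD)\ge q\,h_Z(D)/2$.
\end{enumerate}
Suppose now that $Z$ is the zero set of a subset of $A_D$.
\begin{enumerate}
\item[(c)] If $a$ is an isolated point of $Z$, some element of $A_{gD}$ vanishes on $Z\setminus\{a\}$ but not at $a$.
\item[(d)] We have $\sum_W\deg W\cdot D^{\dim W}\ll h_Z(D)$, where $W$ runs over the irreducible components of $Z$ and the constant depends only on $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a monomial order refining the degree, $h_Z(D)$ counts the standard monomials of degree at most $D$. Divisors of standard monomials are standard, and the map $x^\beta\mapsto x^{\lfloor\beta/q\rfloor}$ is at most $q^g$-to-one.

(b) The lower bound comes from $d$ algebraically independent coordinates, and the upper bound is Chardin's \cite{Cha}. The last assertion follows from the inequality $\dim UU'\ge\dim U+\dim U'-1$ for nonzero subspaces of a function field.

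(c) Choose $f_1,\dots,f_g\in A_D$ vanishing on $Z$ and having $a$ as an isolated common zero. Write
\[
f_i(x)-f_i(y)=\sum_jf_{ij}(x,y)(x_j-y_j),
\]
and put $F=\det(f_{ij})$. Let $\mathfrak a$ be the ideal generated by the $f_i(y)$ in the local ring at $a$. For $b\in Z\setminus\{a\}$, Cramer's rule gives $F(b,y)\in\mathfrak a$. On the other hand $F(a,y)\notin\mathfrak a$, since it generates the socle of the quotient \cite{Wie}. Now apply, in the variable $y$, a linear form which kills $\mathfrak a$ but not $F(a,y)$.

(d) Let $Z_d$ be the union of the $d$-dimensional components, and take a general linear map $\bA^g\to\bA^d$. The geometric generic fiber of $Z_d$ consists of $\deg Z_d$ points, which are isolated in the fiber of $Z$. By (c), there are $\deg Z_d$ monomials of degree at most $gD$ that are linearly independent on $Z_d$ over the function field of $\bA^d$. Hence $h_Z((g+1)D)\ge\deg Z_d\binom{D+d}{d}$. Apply (a) and sum over $d$.
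\end{proof}

\begin{prop}\label{interpolation}
Let $\cO\subset\bA^g$. Suppose that for all $D\ge1$, an element of $A_D$ which does not vanish on $\cO$ has at most $C_1h_\cO(D)$ zeros in $\cO$. Then there is an effective $C_2=C_2(g,C_1)$ such that $h_T(D)=\#T$ whenever $T\subset\cO$ and $\#T\le h_\cO(D)/C_2$.
\end{prop}

\begin{proof}
In this proof, constants depend on $g$ and $C_1$. Let $T\subset\cO$ be a minimal set with $h_T(D)<\#T$. We must show that $h_\cO(D)\ll\#T$, and we may assume that $D\ge g$.

Put $E=\lfloor D/g\rfloor$, and let $Z$ be the zero set of the elements of $A_E$ that vanish on $T$. By minimality, an element of $A_D$ vanishing at all but one point of $T$ vanishes on $T$. So no point of $T$ is isolated in $Z$, by Lemma~\ref{hilbert}(c). Summing over the components $W$ of $Z$, we get from (b) and (d) that
\[
\sum_Wh_W(E)\ll h_Z(E)=h_T(E)\le\#T\le\sum_{\dim W\ge1}\#(T\cap W).
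\]
Thus $h_W(E)\ll\#(T\cap W)$ for some $W$ of positive dimension.

Let $E'\in[0,E]$ be the largest integer such that every element of $A_{E'}$ vanishing on $W$ vanishes on $\cO$. Then $h_\cO(E')\le h_W(E')$. If $E'<E$, the hypothesis gives
\[
h_W(E)\ll\#(T\cap W)\ll h_\cO(E'+1)\ll h_\cO(E')\le h_W(E'+1),
\]
and so $E\ll E'+1$ by (b). This bound is trivial if $E'=E$. By (a) we conclude that $h_\cO(D)\ll h_\cO(E')\le h_W(E)\ll\#T$.
\end{proof}

\subsection{Resultants}
Let $W\subset\bA^g_\K$ be irreducible of dimension $d$. We say that a subspace of $\K(W)$ has \emph{degree at most $D$} if its elements can be written over one common denominator with numerators in $A_D$.

Let $V_1,\dots,V_d$ be subspaces containing $1$, of degrees at most $D_1,\dots,D_d$. Assume that some element of $V_1\times\dots\times V_d$ is a transcendence basis. Let $f\in\K(W)$ be such that $\K+\K f$ has degree at most $D_0$. Over the open subset of $W$ where no denominator vanishes, put
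\[
I=\{(x,v_1,\dots,v_d):v_i\in V_i,\ v_1(x)=\dots=v_d(x)=0\}.
\]
Then $I$ is irreducible, and $\K(I)$ is a finite extension of the function field of $\prod V_i$. The \emph{resultant} $H(v_1,\dots,v_d;c)$ is the characteristic polynomial of $f$ for this extension, in the variable $c$, scaled to have coprime polynomial coefficients.

\begin{lem}\label{resultant}
We have $\deg_cH\le\deg W\cdot D_1\cdots D_d$, and
\[
\deg_{v_i}H\le\deg W\prod_{0\le j\le d,\ j\ne i}D_j.
\]
\end{lem}

\begin{proof}
The first degree is the number of points of $I$ over a general $v$, so B\'ezout's theorem bounds it.

For the second, note that $H$ is the irreducible equation of the image of $I$ under $(v,f)$, raised to the degree of $I$ over that image. Let $v_i$ run over a general line, and give general values to $c$ and to the other $v_j$. Exactly $\deg_{v_i}H$ points of $I$ lie over the resulting line. This line is not contained in $H=0$. So, near each of these points, the equation $v_i(x)=0$ merely determines $v_i$ in terms of $x$. The points therefore give distinct isolated solutions of the system $f=c$, $v_j=0$ $(j\ne i)$, and B\'ezout's theorem applies again.
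\end{proof}

\subsection{Three non-archimedean lemmas}
Let $\E$ be the completed fraction field of $\K\langle T\rangle$. The first lemma is a difference analogue of the Wronskian estimate of Dwork and Robba \cite{DR}.

\begin{lem}\label{casoratian}
Let $\sigma$ be the shift $T\mapsto T+\epsilon$, where $0<|\epsilon|\le p^{-2}$. Let $v_0,\dots,v_d$ be vectors with entries in $\mathfrak o\langle T\rangle$. Suppose that their reductions are linearly independent over $k$ and have degree at most $M$, where $M\ge1$. Put $\mathsf Jv=(v,\sigma v,\dots,\sigma^dv)$. Then
\[
\|\mathsf Jv_0\wedge\dots\wedge\mathsf Jv_d\|\ge(|\epsilon|/M)^{2^d}.
\]
\end{lem}

\begin{proof}
The operators $\partial^{[i]}$ have norm at most one on $\E$, and $i\partial^{[i]}=\partial^{[i-1]}\partial$. Hence $|\partial^{[i]}f|\le i|\partial f|$ for $i\ge1$, and Taylor's formula gives $|\sigma f-f|=|\epsilon||\partial f|$.

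Let $u_a\in\E^{d+1}$ be the rows of the matrix with columns $v_i$. Let $\mu_j$ be the largest norm of a wedge product of $j$ rows of the form $\sigma^lu_a$ with $l<j$. Since $\mu_1=1$, it suffices to show that $\mu_{j+1}\ge\mu_j^2|\epsilon|/M$ for $j\le d$.

Choose rows $\rho_1,\dots,\rho_j$ realizing $\mu_j$, say on the first $j$ columns. By Cramer's rule, they are killed by a linear form $\lambda=(c_1,\dots,c_j,1,0,\dots,0)$ with $|c_i|\le1$. Moreover $|\lambda(\sigma^lu_a)|\le\mu_{j+1}/\mu_j$ for $l\le j$. We have $(\sigma\lambda-\lambda)(\sigma\rho_i)=-\lambda(\sigma\rho_i)$, so Cramer's rule gives $\|\sigma\lambda-\lambda\|\le\mu_{j+1}/\mu_j^2$.

Suppose that this is less than $|\epsilon|/M$. Then $\partial^{[i]}\lambda$ reduces to zero for $1\le i\le M$, and so does each $\lambda(u_a)$. By Leibniz's rule, $\lambda(\partial^{[i]}u_a)$ reduces to zero for $0\le i\le M$. Hence $\bar\lambda(T)\cdot\bar u_a(T')=0$ for all $a$, where $T'$ is a new variable. This contradicts the independence of the $\bar v_i$.
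\end{proof}

The second lemma says that a polynomial cannot be too small on a set which is flat at no scale. Sets of this kind are used in real approximation theory in \cite{JW}.

\begin{lem}\label{remez}
Let $n\ge1$ and $b=2n+2$. There is an effective $c=c(n)$ with the following property. Let $\Gamma,m\ge2$, and put $\lambda_j=\Gamma^{-2bj}$ and $j_0=\lceil c\log m\rceil$. Let $Z_1,\dots,Z_{j_0+1}$ be nonempty subsets of the unit ball of $\E^n$. Suppose that for each $j\le j_0$ and $a\in Z_j$ there are $a_0=a,a_1,\dots,a_n\in Z_{j+1}$ with
\[
\|a_i-a\|\le\lambda_j,\qquad|\det(a_1-a,\dots,a_n-a)|\ge\lambda_j^n/\Gamma.
\]
Then each $F\in\E[y_1,\dots,y_n]$ of degree at most $m$ satisfies $|F(a)|\ge\Gamma^{-cm}\|F\|$ for some $a\in Z_{j_0+1}$.
\end{lem}

\begin{proof}
Let $F\ne0$, and let $\|F\|_{a,\lambda}$ be its Gauss norm on the ball of center $a$ and radius $\lambda$. Its logarithm is convex in $\log\lambda$, with integer slopes in $[0,m]$. Put
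\[
\vartheta=\frac{n(b+1)}{(n+1)(b-1)}<1,\qquad m_j=\vartheta^{j-1}m.
\]
We construct points $a^{(j)}\in Z_j$ at which the slopes are at most $m_j$ for $\lambda\le\Gamma^b\lambda_j$. Any point of $Z_1$ will do for $a^{(1)}$.

Given $a=a^{(j)}$, put $G(z)=F(a+\sum z_i(a_i-a))$. Let $e_0=0$, and let $e_1,\dots,e_n$ be the standard basis. For all $i$ and all $\tau>0$ we have
\[
\|F\|_{a_i,\tau\lambda_j/\Gamma}\le\|G\|_{e_i,\tau}\le\|F\|_{a_i,\tau\lambda_j}.
\]
Let $\bar G$ be the reduction of $G$ after scaling it to norm one, and let $m'=\deg\bar G$. Then
\[
\Gamma^{bm'}\|G\|\le\|G\|_{0,\Gamma^b}\le\Gamma^{(b+1)m_j}\|F\|_{a,\lambda_j/\Gamma}\le\Gamma^{(b+1)m_j}\|G\|,
\]
so $bm'\le(b+1)m_j$.

Write $\bar G$ as a form of degree $m'$ in barycentric coordinates. Each of its monomials has an exponent at least $m'/(n+1)$. So $\bar G$ has multiplicity $m''\le nm'/(n+1)$ at some $e_i$. For this $i$,
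\[
\|F\|_{a_i,\Gamma^{-b}\lambda_j}\ge\Gamma^{-bm''}\|G\|\ge\Gamma^{-bm''}\|F\|_{a_i,\lambda_j/\Gamma}.
\]
By convexity, the slopes at $a_i$ are at most $bm''/(b-1)\le m_{j+1}$ for $\lambda\le\Gamma^{-b}\lambda_j=\Gamma^b\lambda_{j+1}$. We take $a^{(j+1)}=a_i$.

The norms centered at $a$ and at $a_i$ agree for $\lambda\ge\lambda_j$. So convexity also gives $\|F\|_{a_i,\lambda_{j+1}}\ge\Gamma^{-2bm_j}\|F\|_{a,\lambda_j}$. If $c$ is large, then $m_{j_0+1}<1$, and the slopes at the last stage vanish. Hence
\[
|F(a^{(j_0+1)})|\ge\Gamma^{-2b(m+\sum m_j)}\|F\|.\qedhere
\]
\end{proof}

The third lemma replaces an absolute value which is nearly a Gauss norm by one which is exactly a Gauss norm.

\begin{lem}\label{gauss}
Let $\F$ be a finite extension of the rational function field $\K(w,y_1,\dots,y_n)$, and let $\theta,m\ge1$. Let $|\cdot|$ be an absolute value on $\F$ which restricts to the Gauss norm on $\K[w]$ and satisfies $|y_i|\le1$. Suppose that
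\begin{equation}\label{fat}
|F|\ge e^{-\theta m}\|F\|\quad\text{for all }F\in\K[w,y]\text{ with }\deg_yF\le m.
\end{equation}
Then the Gauss norm of $\K[w,y]$ has an extension $|\cdot|'$ to $\F$ such that
\[
\bigl|\log|f|'-\log|f|\bigr|\le\theta m(1+\log m)
\]
for every $f\in\F^*$ whose characteristic polynomial, cleared of denominators, has degree at most $m$ in $y$.
\end{lem}

\begin{proof}
For $0\le\tau\le1$ put $|F|_\tau=\max_\beta|\partial_y^{[\beta]}F|\,\tau^{|\beta|}$. This is a continuous path of absolute values on $\K(w,y)$, from $|\cdot|$ to the Gauss norm.

Let $F\ne0$ and $\deg_yF\le m$. As a function of $x=-\log\tau$, the quantity $\log|F|_\tau$ is convex and decreasing. Its slopes are integers in $[-m,0]$, and its total variation is at most $\theta m$. So its speed is at most $\gamma(x)$, where $\gamma(x)=\min(m,\theta m/x)$ for $x\le\theta m$ and $\gamma(x)=0$ beyond. Note that $\int_0^\infty\gamma=\theta m(1+\log m)$.

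List the extensions of $|\cdot|_\tau$ to $\F$, each repeated according to its local degree. The logarithms of their values at $f\in\F^*$, arranged in order, are the slopes of the Newton polygon of the characteristic polynomial of $f$. Thus they are continuous in $\tau$. For $f$ as in the statement, each is a difference of two ordinates that move in the same direction with speed at most $\gamma$. So each has speed at most $\gamma$.

Now take finitely many such elements $f_1,\dots,f_l$. Their logarithmic values at the extensions form an unordered tuple of points of $\mathbb R^l$. This tuple is bounded. Its image under any integral linear form is the tuple attached to a monomial in the $f_i^{\pm1}$, and so is continuous in $\tau$. Hence the tuple itself is continuous in $\tau$.

By path lifting for the quotient by a symmetric group, we can select one of its points continuously, starting with the point given by $|\cdot|$. Each coordinate of this path is a continuous selection among finitely many functions of speed at most $\gamma$, so it changes by at most $\int\gamma$. The end point gives an extension that works for $f_1,\dots,f_l$. The Gauss norm has finitely many extensions, so one of them works for all $f$.
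\end{proof}

\section{Construction of an absolute value}\label{construction}

\subsection{The arcs}\label{arcs}
In this section $\Phi=(F_1/F_0,\dots,F_g/F_0)$, where $F_i\in A_\delta$ and $F_0$ is a unit of $\K\langle x\rangle$. We put $u=\Phi-x$ and assume that $\|u\|\le p^{-10}$. Let $\sigma f=f\circ\Phi$. Then $\|\sigma-1\|\le p^{-10}$, so Poonen's form \cite{Poo} of the interpolation of \cite{BGT},
\[
\Phi^t(x)=\sum_{j\ge0}\binom tj(\sigma-1)^jx,
\]
converges for $x\in\D$ and $|t|\le p^4$. It satisfies $\Phi^{t+1}=\Phi\circ\Phi^t$. For $j\ge1$, the $j$th term has norm at most $p^{5j-1}p^{-10(j-1)}\|u(s)\|$ at $s\in\D$. It follows that if $u(\alpha)\ne0$, then
\begin{equation}\label{linear}
\|\Phi^t(s)-s-tu(\alpha)\|\le p^{-1}\|u(\alpha)\|
\end{equation}
whenever $|t|\le p^4$ and $\|s-\alpha\|\le p^4\|u(\alpha)\|$.

For $f\in\K\langle x\rangle$ and $s\in\D$, put $f_s(t)=f(\Phi^t(s))$. For $p^2\le r\le p^3$, let $|f|_{s,r}$ be the norm of $f_s$ on the disc $|t|\le r$. If $f_s\ne0$, let $Z_{s,r}(f)$ be its number of zeros in that disc. This is the degree of its normalized reduction, and also the right slope of $\log|f|_{s,r}$ as a function of $\log r$.

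In particular, $f$ vanishes at infinitely many terms of the sequence $\Phi^j(s)$ only if $f_s=0$. So the closure of $\cO_\Phi(s)$ is irreducible. We write $h_s$ for its Hilbert function. For $D\ge1$ put
\[
\kappa(D,r)=\sup\{Z_{s,r}(P)/h_s(D):s\in\D,\ P\in A_D,\ P_s\ne0\},
\]
and put $\kappa(0,r)=1$.

\begin{lem}\label{finite}
The number $\kappa(D,r)$ is finite.
\end{lem}

\begin{proof}
This is Bautin's classical argument. For $\|P\|\le1$, write $P_s=\sum b_j(p^4t)^j$. The $b_j$ form a bounded sequence in the Tate algebra whose variables are $s$ and the coefficients of $P$. The ideal they generate is closed, and it is generated by some $b_0,\dots,b_l$. By the open mapping theorem there is $c$ such that $|b_j|\le c\max_{i\le l}|b_i|$ at every point, for all $j$. Since $r\le p^3$, this bounds $Z_{s,r}(P)$.
\end{proof}

\begin{lem}\label{invariant}
Let $\alpha\in\D$ and $D\ge1$. There is an irreducible variety $W\subset\bA^g$ containing $\cO_\Phi(\alpha)$ such that
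\begin{enumerate}
\item the arc $\Phi^t(s)$ lies in $W$ for every $s\in W\cap\D$;
\item an element of $A_D$ which vanishes on $\cO_\Phi(\alpha)$ vanishes on $W$;
\item $\deg W\cdot D^{\dim W}\ll h_\alpha(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D_j=\delta^jD$. Let $Y_j$ be the zero set of the elements of $A_{D_j}$ that vanish on the orbit, and let $\cC_j$ be the set of components of $Y_j$ containing the orbit. Each $W\in\cC_j$ has $h_W(D_j)=h_{Y_j}(D_j)=h_\alpha(D_j)$. By Lemma~\ref{hilbert}(b) and (d), it follows that
\[
\#\cC_j\ll1,\qquad\deg W\cdot D_j^{\dim W}\ll h_\alpha(D_j).
\]

The unions $\bigcup\cC_j$ decrease with $j$. A strict decrease lowers, in lexicographic order, the vector that counts components of dimension $g,g-1,\dots,0$. Hence $\cC_j=\cC_{j+1}$ for some $j\ll1$. The members of this set satisfy (2), and they satisfy (3) by Lemma~\ref{hilbert}(a).

The map $\Phi$ sends $Y_{j+1}\setminus\{F_0=0\}$ into $Y_j$, and it is \'etale at the points of $\D$. So for $W\in\cC_j$, the closure of $\Phi(W)$ is an irreducible subset of $Y_j$ which contains the orbit and has dimension $\dim W$. Thus $\Phi$ acts on the members of $\cC_j$ of largest dimension. Let $W$ be periodic for this action. For $s\in W\cap\D$, we have $\Phi^i(s)\in W$ for infinitely many $i$, and (1) follows.
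\end{proof}

\subsection{Moving the starting point}\label{moving}
Fix $\alpha$, $D$ and $W$ as in Lemma~\ref{invariant}. Assume that $d=\dim W\ge2$, so that $u(\alpha)\ne0$. Put $n=d-1$ and $\F=\K(W)$; note that $\sigma$ acts on $\F$.

Number the coordinates so that $|u_1(\alpha)|=\|u(\alpha)\|$, and put
\[
\xi_i=\frac{p^4(x_i-\alpha_i)}{u_1(\alpha)},\qquad
\cB=\{s\in W:\xi_1(s)=0,\ \|\xi(s)\|\le1\}.
\]
We regard $\cB$ as a reduced affinoid; it has pure dimension $n$. By \eqref{linear}, $|\xi_i|_{s,r}\le1$ for $s\in\cB$.

Fix $P\in A_D$ with $P_\alpha\ne0$, and an integer $0\le E\le D$. Let $A$ be the image of $A_E$ in $\K[W]$ if $E\ge1$, and let $A=\K+\K x_1$ if $E=0$. Call $s\in\cB$ \emph{admissible} if $P_s\ne0$ and $Q\mapsto Q_s$ is injective on $A$. The point $\alpha$ is admissible. For admissible $s$, put
\[
Z_{s,r}(A)=\max\{Z_{s,r}(Q):0\ne Q\in A\}.
\]
Let $\cL_{s,r}\subset\F$ be the $\mathfrak o$-module generated by
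\[
\sigma^l\xi_i,\qquad\sigma^lQ\quad(Q\in A,\ |Q|_{s,r}\le1),\qquad\sigma^lP/P\qquad(0\le l\le d).
\]

\begin{prop}\label{key}
Let $0<\eta\le1$ and $p^2\le r\le e^{-\eta}p^3$. Let $B\ge D+\eta^{-1}+\kappa(D,re^\eta)$ exceed a suitable effective constant, and let $2\le m\le B^{g+1}$. For every admissible $s^*$ there are an admissible $s$ and an absolute value $|\cdot|$ on $\F$ such that
\begin{enumerate}
\item $|Q|_{s,r}=|Q|_{s^*,r}$ for $Q\in A$, and $Z_{s,r}(A)\ge Z_{s^*,r}(A)$;
\item $|P|=|P|_{s,r}\ge|P|_{s^*,r}$, and $Z_{s,r}(P)\ge Z_{s^*,r}(P)$;
\item $|f|\ge|f|_{s,r}$ for $f\in\K[W]$, and $|f|\le1$ for $f\in\cL_{s,r}$;
\item $\cL_{s,r}$ contains a transcendence basis $w,y_1,\dots,y_n$, with $w\in\K+\K x_1$, for which the hypotheses of Lemma~\ref{gauss} hold with $\theta\ll\log B$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following facts on the canonical reduction of a reduced affinoid \cite[Chapters 6 and 7]{BGR}.
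\begin{itemize}
\item The reduction map is surjective, and the reduction has the same dimension as the affinoid.
\item A closed immersion into a polydisc reduces to a finite map.
\item If $\varphi$ has supremum norm one, then the subdomain $|\varphi|=1$ has reduction $\bar\varphi\ne0$.
\item The supremum norm is multiplicative if the reduction is irreducible.
\end{itemize}

\emph{Step 1: the choice of $s$.} Choose $\rho\in\K$ with $|\rho|=r$, and expand all series in $T=t/\rho$. Put $w=(x_1-\alpha_1)/(\rho u_1(\alpha))$. By \eqref{linear}, for every $s\in\cB$ the series $w_s$ reduces to $T$, and $w_s(0)=0$.

Complete $w$ to an orthonormal basis $(Q_a)$ of $A$ for $|\cdot|_{s^*,r}$. In the matrix of coefficients of the series $(Q_a)_s$, choose a maximal minor $\Pi(s)$ that uses the column of index $Z_{s^*,r}(A)$ and has $|\Pi(s^*)|=1$. Let $\beta(s)$ be the coefficient of $P_s$ of index $Z_{s^*,r}(P)$, and choose $\beta_0\in\K$ with $0<|\beta_0|<|\beta(s^*)|$. Put
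\[
\omega_s=\bigl(((\xi_i)_s)_i,\ ((Q_a)_s)_a,\ P_s/\beta(s)\bigr),
\]
\[
\Omega=\{s\in\cB:|\beta(s)|\ge|\beta_0|,\ |\Pi(s)|\ge1,\ \|\omega_s\|\le1\}.
\]
The coefficients of our series tend to zero uniformly in $s$. So $\Omega$ is defined by finitely many inequalities, and it is an affinoid subdomain containing $s^*$.

Every $s\in\Omega$ is admissible and satisfies (1). It also satisfies $|P|_{s,r}=|\beta(s)|$ and $Z_{s,r}(P)\ge Z_{s^*,r}(P)$.

Choose a nonempty subdomain $\Omega_0=\{|\varphi|=1\}$ of $\Omega$, with $\varphi$ of norm one, whose reduction is irreducible and on which $|\beta|$ equals its maximum over $\Omega$. For $f\in\K[W]$ put
\[
|f|=\sup_{s\in\Omega_0}|f|_{s,r}.
\]
This is multiplicative, by Gauss's lemma. The map $(s,t)\mapsto\Phi^t(s)$ has rank $d$ at $(s,0)$ when $s$ is a smooth point of $\Omega_0$, so $|\cdot|$ has trivial kernel and extends to $\F$. Every $s\in\Omega_0$ now satisfies (1)--(3). It remains to prove (4).

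\emph{Step 2: independent directions.} Let $s\in\Omega_0$, and let $\pi\in\K$ with $0<|\pi|<1$. We claim that there are $s_1,\dots,s_n\in\Omega_0$ such that the vectors
\[
v_i=(\omega_{s_i}-\omega_s)/\pi
\]
are integral and have linearly independent reductions.

Let $\Omega'=\{s'\in\Omega:\|\omega_{s'}-\omega_s\|\le|\pi|\}$. This affinoid has a closed immersion into a polydisc, given by the following functions of $s'$: the $\xi_i$, the functions $1/\Pi$ and $\beta_0/\beta$, finitely many coefficients of $\omega_{s'}$, and finitely many coefficients of $(\omega_{s'}-\omega_s)/\pi$.

On $\Omega'\cap\Omega_0$, all of these except the last group have constant residues. For $\beta_0/\beta$ the residue is zero, because $|\beta|$ is maximal there. Hence the last group defines a quasi-finite map on the reduction of $\Omega'\cap\Omega_0$, which has dimension $n$. Its image contains $n$ linearly independent vectors. Lifting points that map to them proves the claim.

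\emph{Step 3: the directions are detected by $\cL_{s,r}$.} Put $\Gamma=(2p^3B^{g+1})^{2^g}$, and suppose that $e^{-B}\le|\pi|<1/\Gamma$. Let $v_0=\partial\omega_s/\partial T$ and $v_d=(0,\dots,0,P_s/\beta(s))$.

The reductions of $v_0,\dots,v_d$ are independent. Indeed, the constant term of the $w$-component is a unit for $v_0$ and is zero for the other vectors. In the last component, the coefficient of index $Z_{s^*,r}(P)$ is $1$ for $v_d$ and is zero for $v_1,\dots,v_n$.

For $s'\in\Omega_0$, each nonzero entry of $\omega_{s'}$ has at most $B^{g+1}$ zeros in $|t|\le re^\eta$. Its $j$th coefficient therefore has absolute value at most $e^{-(j-B^{g+1})\eta}$, which is less than $|\pi|$ for $j>2B^{g+1}$. So the $\bar v_i$ have degree at most $2B^{g+1}$. Since $\sigma$ acts on arcs by $T\mapsto T+1/\rho$, Lemma~\ref{casoratian} gives
\begin{equation}\label{wedge}
\|\mathsf Jv_0\wedge\dots\wedge\mathsf Jv_d\|\ge1/\Gamma.
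\end{equation}

We now use $w$ as the parameter on every arc, and regard $\E$ as the completed fraction field of $\K\langle w\rangle$. Let $T_s(w)$ be the inverse series of $w_s(T)$. Substituting it is an isometry, and $\|T_{s_i}-T_s\|\le|\pi|$.

Let $G$ be the vector with entries $\sigma^l\xi_i$, $\sigma^lQ_a$ and $\sigma^lP/P$, for $0\le l\le d$. Let $G^s$ be its restriction to the arc of $s$, viewed as a vector over $\E$. Thus $G^s=\mathsf D\,\mathsf J\omega_s$ evaluated at $T_s$, where the isometry $\mathsf D$ divides the entries coming from $P$ by $P_s/\beta(s)$. Expanding to first order, we find that
\[
G^{s_i}-G^s\equiv\pi\,\mathsf D(\mathsf Jv_i+c_i\mathsf Jv_0+c_i'\mathsf Jv_d)\pmod{\pi^2},
\]
with the right side evaluated at $T_s$. Here $c_i=(T_{s_i}-T_s)/\pi$, and $c_i'$ comes from the variation of the denominator. Both have absolute value at most one. By \eqref{wedge}, and since $|\pi|<1/\Gamma$, we get
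\begin{equation}\label{simplex}
\|G^{s_i}-G^s\|\le|\pi|,\qquad\Bigl\|\bigwedge_{i=1}^n(G^{s_i}-G^s)\Bigr\|\ge|\pi|^n/\Gamma.
\end{equation}

\emph{Step 4: proof of (4).} Take $\lambda_j$ and $j_0$ as in Lemma~\ref{remez}. We have $\log(1/\lambda_{j_0})\ll\log^2B$, so $\lambda_{j_0}\ge e^{-B}$ when $B$ is large.

Let $\Sigma_1$ consist of one point of $\Omega_0$. Form $\Sigma_{j+1}$ by adding to $\Sigma_j$, for each $s\in\Sigma_j$, the points $s_1,\dots,s_n$ of Step 2 with $|\pi|=\lambda_j$. This uses finitely many instances of \eqref{simplex}.

Let $y_1,\dots,y_n$ be $\mathfrak o$-linear combinations of the entries of $G$. If the residues of the coefficients avoid a proper closed set, all these instances of \eqref{simplex} remain true with $y$ in place of $G$. Since the $\xi_i$ generate $\F$, we may also arrange that $w,y_1,\dots,y_n$ are algebraically independent.

For $F\in\K[w,y]$ we have $|F|=\sup_{s\in\Omega_0}|F(w,y^s)|$, because $|P|_{s,r}$ is constant on $\Omega_0$. In particular, $|\cdot|$ is the Gauss norm on $\K[w]$. Lemma~\ref{remez}, applied to $Z_j=\{y^s:s\in\Sigma_j\}$, gives \eqref{fat} with $\theta=c\log\Gamma\ll\log B$.
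\end{proof}

\section{Proof of the main result}\label{proof}

We first prove a local theorem, for a map $\Phi$ as in Section~\ref{arcs}.

\begin{theorem}\label{local}
We have $\kappa(D,p^2)\ll1$. That is, if $s\in\D$ and $P\in A_D$, then $P(\Phi^t(s))$ either vanishes identically or has $\ll h_s(D)$ zeros in the disc $|t|\le p^2$.
\end{theorem}

It will follow from a recursion in the degree. It is essential that $C_0$ below does not depend on $q$.

\begin{prop}\label{recursion}
There is an effective $C_0=C_0(g,\delta,p)\ge1$ with the following property. Let $q\ge2$, $E\ge0$ and $D\ge q\max(E,1)$ be integers. Let $0<\eta\le1$ and $p^2\le r\le e^{-2\eta}p^3$. Put $K=\max\{1,\kappa(E,re^\eta)/q\}$. Then
\[
\kappa(D,r)\le C_0K+C_0\Bigl(\frac D{E+1}\Bigr)^{2g}\,\frac{\log^2\bigl(D+\eta^{-1}+\kappa(D,re^{2\eta})\bigr)}{D\eta}.
\]
\end{prop}

\begin{proof}
Let $\alpha\in\D$ and $P\in A_D$ with $P_\alpha\ne0$. Put $\mu=Z_{\alpha,r}(P)$ and $h=h_\alpha(D)$. Take $W$ as in Lemma~\ref{invariant}, and let $d=\dim W$.

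If the arc of $\alpha$ is constant, then $\mu=0$. Otherwise it is an injective immersion, by \eqref{linear}. So if $d=1$, B\'ezout's theorem gives $\mu\le D\deg W\ll h$. We may therefore assume that $d\ge2$, and use the notation of Section~\ref{moving}. Put $N_A=\dim A$. By Lemma~\ref{hilbert}(a),
\begin{equation}\label{ratio}
h/N_A\ll(D/(E+1))^g.
\end{equation}

\emph{Step 1: a fixed resultant.} Let $V\subset\F$ be spanned by the products of $q$ elements of $A$, together with $\sigma^l\xi_i$, $\sigma^lA$ and $\sigma^lP/P$ for $0\le l\le d$. The space $V+\K P$ has degree $\ll D$.

Let $H(v_1,\dots,v_d;c)$ be the resultant for $V_1=\dots=V_d=V$ and $f=P$. By Lemmas~\ref{resultant} and \ref{invariant}, its degree in $c$ and its total degree in $v$ are at most some $\Lambda$ with $h\le\Lambda\ll h$.

Next let $w\in\K+\K x_1$ and $y_1,\dots,y_n\in V$ be algebraically independent. Apply Lemma~\ref{resultant} to the spaces $\K+\K w$ and $\K+\K y_j$, the first of which has degree one. We find an integer $m$ with $2\le m\ll h/D$ such that the characteristic polynomial over $\K(w,y)$ of any $f\in V+\K P$, cleared of denominators, has degree at most $m$ in $y$.

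Let $B$ be the sum of $D+\eta^{-1}+\kappa(D,re^{2\eta})$ and a large constant. Then $m\le B^{g+1}$.

\emph{Step 2: a sequence of norms.} Put
\[
J=1+\lceil2(d+1)\Lambda/N_A\rceil,\qquad\varepsilon=\eta/J,\qquad r_i=re^{i\varepsilon},\qquad s_0=\alpha.
\]
For $1\le i\le J$, apply Proposition~\ref{key} at the radius $r_i$ with $s^*=s_{i-1}$. We obtain a point $s_i$ and an absolute value $|\cdot|_i$. Lemma~\ref{gauss} then gives an absolute value $|\cdot|_i'$. On $V+\K P$ it differs from $|\cdot|_i$ by a factor of at most $e^\nu$, where
\begin{equation}\label{noise}
\nu\ll(h/D)\log^2B.
\end{equation}

Put $\phi_i=\log|P|_i'$. By Proposition~\ref{key}(2) we have $Z_{s_i,r_i}(P)\ge\mu$ for all $i$, and so $\phi_i-\phi_{i-1}\ge\mu\varepsilon-2\nu$. If $\mu\le4\nu/\varepsilon$, the required bound for $\mu/h$ follows from \eqref{ratio} and \eqref{noise}. So we may assume that
\begin{equation}\label{climb}
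\phi_i-\phi_{i-1}\ge\mu\varepsilon/2>0\qquad(2\le i\le J).
\end{equation}

Let $\|\cdot\|_i$ be the norm on $V$ whose unit ball is generated by $\cL_{s_i,r_i}$ and by the products of $q$ elements $Q\in A$ with $|Q|_{s_i,r_i}\le1$. Then $|f|_i\le\|f\|_i$. Define a second norm on $V$ by
\[
\|f\|_i'=\max\{e^{-\nu}\|f\|_i,\ |f|_i'\}.
\]
It differs from $\|\cdot\|_i$ by a factor of at most $e^\nu$.

Put $m_i=Z_{s_i,r_i}(A)$. By Proposition~\ref{key}(1), the norms $|\cdot|_{s_{i-1},r_{i-1}}$ and $|\cdot|_{s_i,r_i}$ differ on $A$ by a factor of at most $e^{m_i\varepsilon}$. So $\|\cdot\|_{i-1}'$ and $\|\cdot\|_i'$ differ by a factor of at most $e^{qm_i\varepsilon+2\nu}$.

For real $\lambda$, put
\[
\chi_i(\lambda)=\log\sup\{|H(v;c)|:\|v_1\|_i',\dots,\|v_d\|_i'\le1,\ |c|\le e^\lambda\}.
\]
This function is convex, with slopes in $[0,\Lambda]$. By what precedes,
\begin{equation}\label{slow}
|\chi_i-\chi_{i-1}|\le\Lambda(qm_i\varepsilon+2\nu).
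\end{equation}

\emph{Step 3: a large orthonormal family.} Let $S=\{Z_{s_i,r_i}(Q):0\ne Q\in A\}$. This set has $N_A$ elements, contains $0$ and $1$, and has maximum $m_i$. Let $L_i$ be the size of the $q$-fold sumset $qS$, so that $L_i\ge N_A$. We claim that
\begin{equation}\label{sumset}
qm_i\le24KL_i.
\end{equation}

Let $\bar S$ be the image of $S$ in $\Z/m_i\Z$. Put $j=\lfloor q/2\rfloor$, and let $G_0$ be the stabilizer of $j\bar S$. Kneser's theorem \cite[Chapter 4]{Nat} says that
\[
\#j\bar S\ge j\,\#(\bar S+G_0)-(j-1)\#G_0.
\]
If $G_0$ is a proper subgroup, then $0$ and $1$ lie in different cosets, and the right side is at least $j\,\#\bar S/2\ge qN_A/12$. Otherwise $\#j\bar S=m_i$. Adding $0,m_i,\dots,(q-j)m_i$ to the elements of $jS$, we get
\[
L_i\ge(q/2)\min(m_i,\,qN_A/12).
\]
Since $m_i\le\kappa(E,re^\eta)N_A$, this proves \eqref{sumset}.

For each element of $qS$, choose a product of $q$ elements of $A$ of norm one which has that many zeros on the arc of $s_i$ in $|t|\le r_i$. The reductions of these products have distinct degrees, so the products are orthonormal for $|\cdot|_{s_i,r_i}$. On their span $U$ we therefore have
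\[
\|f\|_i\le|f|_{s_i,r_i}\le|f|_i\le e^\nu|f|_i'.
\]
Thus $\|f\|_i'=|f|_i'$ on $U$, and $\dim U=L_i$.

\emph{Step 4: the slope of $\chi_i$ jumps by at least $L_i/(d+1)$ at $\phi_i$.} Take an orthonormal basis $f_0=1,f_1,f_2,\dots$ of $V$ for $\|\cdot\|_i'$. The residues $\bar f_a$ with respect to $|\cdot|_i'$ are the coordinate functions of an irreducible affine variety $Y$ over $k$.

The elements $w,y_1,\dots,y_n$ of Proposition~\ref{key}(4) have norm one for $\|\cdot\|_i'$, and their residues are algebraically independent. So $\dim Y=d$. By Step 3, the $\bar f_a$ span a space of dimension at least $L_i$. The degree of an irreducible variety exceeds its codimension in its linear span. Hence
\[
\deg Y\ge\max(1,L_i-d)\ge L_i/(d+1).
\]

Write $v_l=\sum_az_{la}f_a$. The function field of the incidence variety $I$ is $\F(z_{la}:a\ge1)$, and in it $z_{l0}=-\sum_{a\ge1}z_{la}f_a$. Extend $|\cdot|_i'$ to this field by the Gauss norm. The residues of $z_{10},\dots,z_{d0}$ form a generic linear projection $Y\to\bA^d$, which is finite of degree $\deg Y$. So our absolute value restricts to the Gauss norm on $\K(z_{la}:a\ge0)$, and its residue degree over that field is at least $\deg Y$.

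It follows that $H$, as a polynomial in $c$ over the completion of that field, has at least $\deg Y$ roots of absolute value $|P|_i'=e^{\phi_i}$. The number of such roots is the jump in the slope of $\chi_i$ at $\phi_i$.

\emph{Step 5: conclusion.} Let $a_i^-$ and $a_i^+$ be the left and right slopes of $\chi_i$ at $\phi_i$. Convexity, \eqref{slow} and \eqref{climb} give
\[
a_i^-\ge\frac{\chi_i(\phi_i)-\chi_i(\phi_{i-1})}{\phi_i-\phi_{i-1}}
\ge a_{i-1}^+-\frac{4\Lambda}{\mu}\Bigl(qm_i+\frac{2\nu}{\varepsilon}\Bigr).
\]
Put $\Sigma=\sum_{i=2}^JL_i$. Summing over $2\le i\le J$, and using Step 4, \eqref{sumset} and $L_i\ge N_A$, we obtain
\[
\frac{\Sigma}{d+1}\le\Lambda+\frac{4\Lambda}{\mu}\Bigl(24K+\frac{2\nu}{\varepsilon N_A}\Bigr)\Sigma.
\]
By the choice of $J$ we have $\Sigma\ge2(d+1)\Lambda$. Therefore
\[
\frac\mu h\ll K+\frac{\nu J}{\eta N_A}\ll K+\Bigl(\frac h{N_A}\Bigr)^2\frac{\log^2B}{D\eta}.
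\]
Together with \eqref{ratio}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Put $q=\lceil2C_0\rceil$. We first remove $\kappa(D,\cdot)$ from the right side of the recursion, by the argument of Borel's growth lemma.

Let $D\ge q\max(E,1)$, $0<b\le1$ and $e^bp^2\le r'\le p^3$. Let $z_0\ge\max\{2C_0,\kappa(E,r')\}$, and suppose that
\begin{equation}\label{borel}
\sqrt z>16C_0\Bigl(\frac D{E+1}\Bigr)^{2g}\frac{\log^2(D+8\sqrt z/b+2z)}{Db}\qquad\text{for all }z\ge z_0.
\end{equation}
We claim that $\kappa(D,r'e^{-b})<z_0$.

Suppose not, and start with $r=r'e^{-b}$. Put $z=\kappa(D,r)$ and $\eta=b/(8\sqrt z)$. The first term in Proposition~\ref{recursion} is at most $z/2$. If $\kappa(D,re^{2\eta})\le2z$, then the second term is less than $z/2$ by \eqref{borel}, which is absurd. So $\kappa(D,re^{2\eta})>2z$. Replace $r$ by $re^{2\eta}$ and repeat. The increments $2\eta$ add up to at most $(b/4)\sum_{i\ge0}2^{-i/2}<b$. Hence $\kappa(D,r')=\infty$, contrary to Lemma~\ref{finite}. This proves the claim.

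Choose $j_0\ge1$ so large that $\sum_{j>j_0}q^{-j/2}\le1/4$, and that \eqref{borel} holds for all $z\ge1$ whenever
\[
j>j_0,\qquad D=q^j,\qquad E=q^{j-1},\qquad b=q^{-j/2}.
\]

First apply the claim with $D=q^{j_0}$, $E=0$, $b=1/4$ and $r'=p^3$. Here \eqref{borel} holds for an effective constant $z_0\ge2C_0$, and so $\kappa(q^{j_0},e^{-1/4}p^3)<z_0$. Then apply the claim successively for $j>j_0$, with the same $z_0$. All the radii remain at least $e^{-1/2}p^3>p^2$. Thus $\kappa(q^j,p^2)<z_0$ for all $j\ge j_0$. The other degrees follow from Lemma~\ref{hilbert}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{effective}]
Embed $L$ in $\K$, and let $\varpi$ be a uniformizer of $L$. Take $N$ divisible by
\[
(\#\bP^g(k_L))!\cdot\#\mathrm{Aff}_g(k_L)\cdot p^{10[L:\Q_p]}
\]
for each of the finitely many possible residue fields. Here $\mathrm{Aff}_g$ is the group of invertible affine maps of $\bA^g$. For $\ell\ge N$, the reduction $a$ of $\Phi^\ell(\alpha)$ is periodic.

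At each point of its cycle, the local expression of $\Phi$ is a rational self-map of $\bA^g$. Its differential modulo $\varpi$ is injective on the tangent space of the special fiber of $\cX$. We may add linear combinations of the equations of $\cX$ to the components of this map. Doing so changes the differential by an arbitrary linear map vanishing on that tangent space, and leaves the map unchanged on $\cX$. So we may assume that the differential is invertible on $k_L^g$, and that the degree is at most $2\delta$.

Compose these maps around the cycle, and write the affine coordinates as $\tilde a+\varpi x$, where $\tilde a$ lifts $a$. As in \cite{BGT}, we obtain an element of $\mathfrak o_L\langle x\rangle^g$ whose reduction lies in $\mathrm{Aff}_g(k_L)$. Its denominator is a unit of the Tate algebra. If such a map is congruent to the identity modulo $\varpi^j$, with $j\ge1$, then its $p$th iterate is congruent to the identity modulo $\varpi^{j+1}$.

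Hence, on the points of $\cX(\mathfrak o_L)$ that reduce to $a$, the map $\Phi^N$ agrees with a map of the kind considered in Section~\ref{arcs}, of degree at most $(2\delta)^N$. The points of $\cO$ are the values of one of its arcs at $t\in\N$. Now Theorem~\ref{local} gives (i), and Proposition~\ref{interpolation} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may enlarge $R$, and so assume that $\Phi$ extends to an unramified endomorphism of $\cX$. A finitely generated subring of $\C$ embeds in $\Z_p$ for some prime $p$ \cite[Lemma 3.1]{Bell}. After this base change, $(\cX,\Phi)$ has finite complexity, and every point of $\cX(R)$ satisfies the hypothesis of Theorem~\ref{effective}. The Hilbert functions in question are ranks of matrices over the fraction field of $R$, so they are the same over $\C$ and over $\Q_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
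For $N\le\ell<2N$, put $\cO_\ell=\cO_{\Phi^N}(\Phi^\ell(\alpha))$. By (i), each $\cO_\ell$ either lies in $V$ or meets it in fewer than $Ch$ points. So there are at most $N+NCh\le2NCh$ exceptional elements.

Conversely, $h_{\cO_\ell}(D)\ge h/N-1$ for some $\ell$. Any $h_{\cO_\ell}(D)-1$ points of $\cO_\ell$ are zeros of a form of degree $D$ which does not vanish on $\cO_\ell$. By (i), this form has finitely many zeros in $\cO_\ell$. The corresponding integers are therefore all exceptional.
\end{proof}

\section{Applications}\label{applications}

On a projective variety the integrality condition disappears.

\begin{cor}
Let $\Phi$ be an unramified endomorphism of a projective variety $X\subset\bP^g$, both defined over a number field, and let $b\ge1$. Then Theorem~\ref{main} and Corollary~\ref{count} hold, with the same $N$ and $C$, for all algebraic points $\alpha$ of degree at most $b$.
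\end{cor}

\begin{proof}
Fix a finite place at which $\Phi$ extends to an unramified endomorphism of the closure of $X$ in projective space. Each $\alpha$ gives an integral point over an extension of the completion of degree at most $b$. Apply Theorem~\ref{effective}.
\end{proof}

For a dense orbit there is no need to pass to suborbits. The next result strengthens the critical density proved in \cite{BGT}. Its last part says that arbitrary points of the orbit satisfy, up to a constant, the inequality that Nagata's conjecture predicts for very general points of the plane.

\begin{cor}
In Theorem~\ref{main}, let $X$ be irreducible of dimension $d\ge1$. There is $C'$ such that the following hold for every $\alpha\in\cX(R)$ with Zariski dense orbit and every nonempty finite set $T\subset\cO_\Phi(\alpha)$.
\begin{enumerate}
\item The set $T$ imposes independent conditions on forms of any degree $D\ge C'(\#T)^{1/d}$.
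\item A subvariety $V$ of pure dimension $j<d$ contains at most $C'(\deg V)^{d/(d-j)}$ points of the orbit.
\item Every irreducible curve $Y$ satisfies $\sum_{a\in T}\operatorname{mult}_aY\le C'(\#T)^{1/d}\deg Y$.
\end{enumerate}
\end{cor}

\begin{proof}
One of the suborbits $\cO_\ell$ is dense. Since $\Phi$ is dominant, all of them are. By (i), the whole orbit therefore satisfies the hypothesis of Proposition~\ref{interpolation} with $C_1=2NC$. Here we use an affine chart containing the orbit, which exists because the orbit is countable. The Hilbert function of the orbit is at least $D^d/d!$, and (1) follows.

Now let $D$ be the least degree allowed in (1). If $T\subset V$, then
\[
\#T=h_T(D)\le\deg V\binom{D+j}{j},
\]
which gives (2) after enlarging $C'$.

For (3), we may assume that $Y$ meets our chart. Choose $P_a\in A_D$ with $P_a(a)=1$ and $P_a=0$ on $T\setminus\{a\}$, and choose a point $y\in Y\setminus T$ in the chart. If some $P_a(y)\ne0$, multiply $P_a$ by a linear polynomial vanishing at $a$ but not at $y$. Otherwise take $1-\sum_aP_a$. In both cases we get an element of $A_{D+1}$ that vanishes on $T$ but not on $Y$, and B\'ezout's theorem gives (3).
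\end{proof}

Finally, uniformity in the starting point gives a bound for several maps at once.

\begin{cor}
Let $\Phi_1,\dots,\Phi_r$ be commuting unramified endomorphisms of a quasiprojective variety $X\subset\bP^g$ over $\C$, and let $\alpha\in X(\C)$. There are $N$ and $C'$ with the following property. Let $V$ be cut out in $X$ by forms of degree $D$, and put
\[
S=\{n\in\N^r:\Phi_1^{n_1}\cdots\Phi_r^{n_r}(\alpha)\in V\}.
\]
Let $\Xi=\ell+N\N^r$, with all $\ell_i\ge N$. Then either $\Xi\subset S$, or every finite set $T\subset\N$ satisfies
\[
\#(S\cap\Xi\cap T^r)\le rC'D^{\dim X}(\#T)^{r-1}.
\]
\end{cor}

\begin{proof}
Choose $R$ so that $\alpha\in\cX(R)$ and every $\Phi_i$ extends to $\cX$. Apply Theorem~\ref{main} to each $\Phi_i$, and let $N$ be a common multiple of the resulting periods. Then each line of $\Xi$ parallel to an axis either lies in $S$ or meets it in at most $C'D^{\dim X}$ points.

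We deduce the bound from this property by induction on $r$, the case $r=1$ being clear. Take $n^*\in\Xi\setminus S$. A line in the last direction can lie in $S$ only if its point with last coordinate $n_r^*$ does. By induction, at most $(r-1)C'D^{\dim X}(\#T)^{r-2}$ such lines meet $T^r$, and each contributes at most $\#T$ points. There are at most $(\#T)^{r-1}$ other lines in that direction meeting $T^r$, and each contributes at most $C'D^{\dim X}$ points.
\end{proof}

\begin{thebibliography}{BGT13}

\bibitem[Bel06]{Bell}
J.~P. Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. (2) \textbf{73} (2006), 367--379; corrigendum, \textbf{78} (2008), 267--272.

\bibitem[BGS19]{BGS}
J.~P. Bell, D.~Ghioca, and M.~Satriano, \emph{Dynamical uniform bounds for fibers and a gap conjecture}, arXiv:1906.08683.

\bibitem[BGT10]{BGT}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

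\bibitem[BGT13]{BGT2}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{Applications of $p$-adic analysis for bounding periods of subvarieties under \'etale maps}, arXiv:1310.5775.

\bibitem[Bin15]{Bin}
G.~Binyamini, \emph{Zero counting and invariant sets of differential equations}, arXiv:1510.00120.

\bibitem[BS26]{BS}
G.~Binyamini and Y.~Salant, \emph{Sharp zero estimates for trajectories of polynomial vector fields}, arXiv:2609.24148.

\bibitem[BGR84]{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[Cha89]{Cha}
M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem[CP99]{CP}
M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

\bibitem[Den94]{Den}
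L.~Denis, \emph{G\'eom\'etrie et suites r\'ecurrentes}, Bull. Soc. Math. France \textbf{122} (1994), 13--27.

\bibitem[DR80]{DR}
B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980), 559--577.

\bibitem[GT09]{GT}
D.~Ghioca and T.~J. Tucker, \emph{Periodic points, linearizing maps, and the dynamical Mordell--Lang problem}, J. Number Theory \textbf{129} (2009), 1392--1403.

\bibitem[JW84]{JW}
A.~Jonsson and H.~Wallin, \emph{Function spaces on subsets of $\mathbb R^n$}, Math. Rep. \textbf{2} (1984).

\bibitem[LL16]{LL}
J.~Lesieutre and D.~Litt, \emph{Dynamical Mordell--Lang and automorphisms of blow-ups}, arXiv:1604.08216.

\bibitem[Muk26]{Muk}
F.~Mukhamedov, \emph{Effective Strassmann certificates for local $p$-adic dynamical Mordell--Lang interpolants}, arXiv:2607.14339.

\bibitem[Nat96]{Nat}
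M.~B. Nathanson, \emph{Additive number theory: inverse problems and the geometry of sumsets}, Springer, 1996.

\bibitem[Nes88]{Nes}
Yu.~V. Nesterenko, \emph{Estimates for the number of zeros of certain functions}, New advances in transcendence theory, Cambridge Univ. Press, 1988, 263--269.

\bibitem[OS15]{OS}
A.~Ostafe and M.~Sha, \emph{On the quantitative dynamical Mordell--Lang conjecture}, arXiv:1501.02543.

\bibitem[Poo14]{Poo}
B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. London Math. Soc. \textbf{46} (2014), 525--527.

\bibitem[Wie69]{Wie}
H.~Wiebe, \emph{\"Uber homologische Invarianten lokaler Ringe}, Math. Ann. \textbf{179} (1969), 257--274.

\bibitem[Xie23]{Xie}
J.~Xie, \emph{Around the dynamical Mordell--Lang conjecture}, arXiv:2307.05885.

\end{thebibliography}

\end{document}
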